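\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Cv}{\mathbb C_v}
\newcommand{\oK}{\overline K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Li}{Li}
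\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\ord}{ord}

\title[Two families of $v$-adic multiple zeta values]
{A comparison of the two families of $v$-adic multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two families of multiple zeta values (MZV's) are attached to a finite place $v$ of $\Fq(\theta)$. Thakur defined the first by interpolation in 2004, and Chang and Mishiba defined the second through logarithms of $t$-modules. They differ by an Euler factor in depth one and were expected to be connected by linear relations in general.

We show that the two families agree up to Frobenius. The $q^{\deg v}$-th power of every interpolated value is a linear combination of Chang--Mishiba values, and this exponent is optimal for all $q$ and $v$. Conversely, every Chang--Mishiba value has a $p$-power which is a linear combination of interpolated values, degenerate ones being allowed. For places of degree one, with $q$ odd or $q=2$, we also give a basis and a dimension formula for the span of the latter values.
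\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$p$-adic multiple zeta values}

Euler's multiple zeta values (MZV's)
\[
\zeta(s_1,\dots,s_r)=\sum_{n_1>\dots>n_r>0}\frac1{n_1^{s_1}\cdots n_r^{s_r}}
\]
have been carried to the $p$-adic world in two ways. Furusho \cite{Fur04} continued multiple polylogarithms to the point $1$ by Coleman integration. Furusho, Komori, Matsumoto and Tsumura \cite{FKMT17} instead extended the Kubota--Leopoldt $L$-function to several variables. In depth one the two constructions differ by an Euler factor. In higher depth the comparison obtained in \cite{FKMT17} involves infinite series and polylogarithms at roots of unity.

\subsection{$v$-adic multiple zeta values in positive characteristic}

Let $q$ be a power of a prime $p$, let $A=\Fq[\theta]$ and $K=\Fq(\theta)$. We fix a monic irreducible polynomial $v\in A$ and put
\[
\delta=\deg v,\qquad Q=q^{\delta},\qquad e=q^{\delta-1}.
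\]
Let $\Cv$ be the completed algebraic closure of $K_v$ and $\oK$ the algebraic closure of $K$ in $\Cv$. We write $\ell_d=\prod_{i=1}^d(\theta-\theta^{q^i})$. For $s\ge1$, let $S_d(s)$ be the sum of $a^{-s}$ over the monic $a\in A$ of degree $d$; it is zero for $d<0$. To a tuple $\fs=(s_1,\dots,s_r)$ of positive integers, of depth $r$ and weight $s_1+\dots+s_r$, Thakur \cite{Tha04} attached the $\infty$-adic MZV
\[
\zeta_A(\fs)=\sum_{d_1>\dots>d_r\ge0}S_{d_1}(s_1)\cdots S_{d_r}(s_r).
\]
The $K$-linear relations among these values are known by \cite{ND21,IKLNDP24,CCM23}.

The series diverges $v$-adically, and there are again two remedies. The first is to omit the multiples of $v$. Extending the $v$-adic zeta function of Goss \cite{Gos79}, Thakur \cite[p.~196]{Tha04} defined the \emph{interpolated values}
\begin{equation}\label{eq:interp}
\zeta_v^\flat(\fs)=\sum_{d_1>\dots>d_r\ge0}S^\flat_{d_1}(s_1)\cdots S^\flat_{d_r}(s_r)\in K_v,
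\qquad S_d^\flat(s)=S_d(s)-v^{-s}S_{d-\delta}(s).
\end{equation}
If some of the inequalities $d_i>d_{i+1}$ are replaced by equalities, we speak of a \emph{degenerate} interpolated value, following the terminology of \cite{AT09}. Such values appear as soon as one multiplies two of the series \eqref{eq:interp}. We denote by $\cZ^\flat_{v,w}$ the $K$-span of the interpolated values of weight $w$, degenerate or not. Then $\cZ_v^\flat=\sum_{w\ge0}\cZ^\flat_{v,w}$ is a $K$-algebra.

The second remedy is modeled on Furusho's construction. Chang and Mishiba \cite{CM19,CM21} expressed $\zeta_A(\fs)$ in terms of Carlitz multiple star polylogarithms and continued the latter $v$-adically by means of $t$-modules (see \S\ref{sec:CM}). We denote the resulting \emph{Chang--Mishiba value} by $\zeta_v(\fs)\in K_v$, and the $K$-span of these values in weight $w$ by $\cZ_{v,w}$. They satisfy all the algebraic relations of the $\zeta_A(\fs)$ by \cite{CM21,CCM22}. In particular $\cZ_v=\sum_{w\ge0}\cZ_{v,w}$ is a $K$-algebra as well.

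\subsection{The comparison problem}

Anderson and Thakur \cite[Theorem 3.8.3]{AT90} proved that
\[
\zeta_v^\flat(s)=(1-v^{-s})\,\zeta_v(s).
\]
In higher depth the definitions are different, as noted in \cite[\S1.2]{CM21} and \cite[\S1.2]{CCM22}. The two families were nevertheless expected to be connected by linear relations (see the discussion of Thakur's definition in \cite{CM21}).

\begin{problem}\label{prob}
Can the values of either family be expressed linearly in terms of those of the other?
\end{problem}

The obstacle is that the condition $d_1>\dots>d_r$ is incompatible with an Euler product, since dividing one polynomial by $v$ changes its degree relative to the others. So far the two theories have developed separately. Zeros, $\Fq$-linear relations and Kummer congruences for interpolated values were studied by Shen \cite{She19a,She19b} and Matsuzuki \cite{Mat22}. On the other side, Yu \cite{Yu91} proved transcendence in depth one, Chen \cite{Che23} and Tsui \cite{Tsu26} established the grading by weight, and Matsuzuki \cite{Mat26} proved algebraic independence results for certain polylogarithms at places of degree one. We know of no earlier general comparison in depth at least two.

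\subsection{Main results and ingredients of the proofs}

Our answer to Problem \ref{prob} is that the two families agree up to Frobenius, and that Frobenius cannot be avoided. The first theorem supplies linear relations.

\begin{theoremx}\label{thm:A}
Let $\fs=(s_1,\dots,s_r)$ have weight $w$ and put $\kappa=\ell_1^{\delta e}/v^Q$. Then
\[
\zeta_v^\flat(\fs)^Q=\zeta_v^\flat(Qs_1,\dots,Qs_r)
=\sum_{I\subset\{1,\dots,r\}}\kappa^{\sum_{i\in I}s_i}\,W_I,
\]
where each $W_I$ is an $\Fq$-linear combination of Chang--Mishiba values of weight $Qw$, whose coefficients depend on $v$ only through $\delta$. The same holds for degenerate values.
\end{theoremx}

For instance, if $\deg v=1$, then
\begin{equation}\label{eq:example}
\zeta_v^\flat(q,q)=(1-v^{-q})^2\zeta_v(q,q)-v^{-q}\zeta_v(2q)
+\ell_1v^{-q}\bigl(\zeta_v(q+1,q-1)+\zeta_v(2,2q-2)\bigr).
\end{equation}
The exponent $Q$ is already needed for the first value of depth two.

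\begin{theoremx}\label{thm:B}
For all $q$ and $v$, the value $\zeta_v^\flat(1,1)$ is purely inseparable of degree exactly $Q$ over the field $\oK(\cZ_v)$. In particular, it is not a $\oK$-linear combination of Chang--Mishiba values.
\end{theoremx}

In the opposite direction we prove:

\begin{theoremx}\label{thm:C}
For every tuple $\fs$ of weight $w$ there exists $j\ge0$ such that $\zeta_v(\fs)^{p^j}\in\cZ^\flat_{v,p^jw}$. Consequently $\cZ_v$ and $\cZ_v^\flat$ have the same perfect closure in $\Cv$.
\end{theoremx}

We do not determine the least such $j$ in general, nor whether the degenerate values can be dispensed with. At places of degree one we can be more precise and prove a theorem of Zagier--Hoffman type. Call a pair $(n,k)$ of positive integers \emph{admissible} if
\[
\frac n{q-1}<k<\frac{nq}{q-1},\qquad\text{and $k\ne1$ when $p\mid n$.}
\]

\begin{theoremx}\label{thm:D}
Suppose that $\deg v=1$, and that $q$ is odd or $q=2$.
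\begin{enumerate}[\normalfont(1)]
\item A basis of $\cZ^\flat_{v,w}$ consists of the convergent series
\[
\sum_{d_1>\dots>d_r\ge0}\frac{v^{k_1q^{d_1}+\dots+k_rq^{d_r}}}{\ell_{d_1}^{n_1}\cdots\ell_{d_r}^{n_r}}
\]
with all $(n_i,k_i)$ admissible and $n_1+\dots+n_r=w$. Hence
\[
\sum_{w\ge0}(\dim_K\cZ^\flat_{v,w})\,x^w
=\Bigl(1-\frac x{(1-x)^2}+\frac{x^{q-1}}{1-x^{q-1}}+\frac{x^p-x^q}{1-x^p}\Bigr)^{-1}.
\]
\item We have $\cZ_{v,w}\subset\cZ^\flat_{v,w}$ for all $w$ if and only if $q$ is prime.
\end{enumerate}
\end{theoremx}

The proofs have four ingredients. First, we identify $\zeta_v(\fs)$ with a regularized $v$-adic limit of the truncated series defining $\zeta_A(\fs)$. This places both families in one algebra of nested sums. Second, Thakur's fundamental relation \cite{Tha09} absorbs a shift $d\mapsto d-1$ at the price of a $q$-th power. To apply it to all power sums we use a theorem of Im, Kim and Ngo Dac \cite{IKND26}. Third, we prove that every linear relation among regularized nested sums comes from telescoping (Theorem \ref{thm:indep}). For this we apply Siegel's determinant argument \cite{Sie29} to functions of Mahler type; the use of Mahler's method for Carlitz logarithms goes back to Denis \cite{Den06}. Finally, Theorem \ref{thm:C} rests on the birationality of an explicit rational curve built from the sums $S_d^\flat$.

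\subsection*{Plan of the paper}
Section \ref{sec:sums} introduces regularized nested sums and identifies the two families among them. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. Section \ref{sec:indep} contains the linear independence theorem. Sections \ref{sec:B}, \ref{sec:C} and \ref{sec:D} give the proofs of Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D}.

\section{Regularized nested sums}\label{sec:sums}

Here we construct the algebra in which the comparison takes place. Throughout, $\ord$ is the valuation of $\Cv$ with $\ord v=1$. We put $A'=\Fq[\theta^{1/e}]$ and $K'=\Fq(\theta^{1/e})$.

\subsection{Letters and words}

For $d\ge0$ put $x_d=1/\ell_d$ and $z_d=\theta^{q^d/e}$, and put $x_d=0$ for $d<0$. The ring $R=K[X,Z]$ is graded by the degree in $X$, which we call the \emph{weight} and denote by $w(\cdot)$. For $f\in\Cv[X,Z]$ we write $f(d)=f(x_d,z_d)$. As $\ord x_d=-\lfloor d/\delta\rfloor$, we have $\ord f(d)\ge-O(d)$.

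A \emph{letter} is a homogeneous element of $R_+=XR$. A \emph{word} of depth $r$ is a sequence $\ff=(f_1,\dots,f_r)$ of letters, viewed in the tensor algebra $\mathcal H$ of $R_+$ over $K$. We set $H_N(\emptyset)=1$ and
\[
H_N(\ff)=\sum_{N>d_1>\dots>d_r\ge0}f_1(d_1)\cdots f_r(d_r)\in K'.
\]

For $0\le j\le\delta$ the letter $Y_j=X\prod_{i=0}^{j-1}(\theta-Z^{e/q^i})$ satisfies $Y_j(d)=x_{d-j}$. We put
\[
Y=Y_1=X(\theta-Z^e),\qquad B=K[Y,Z],\qquad B_+=YB.
\]
Let $\sigma$ be the $K$-algebra endomorphism of $K(Z)[X]$ given by $\sigma Z=Z^q$ and $\sigma X=X/(\theta-Z^Q)$. Then $\sigma Y_j=Y_{j-1}$ for $j\ge1$. For $b\in B$ we have $\sigma b\in R$ and $(\sigma b)(d)=b(d+1)$. We write $\nabla=\sigma-1$, so that for $g\in K[Z]$,
\begin{equation}\label{eq:nabla}
\nabla(Y^ng)=X^n\bigl(g(Z^q)-(\theta-Z^e)^ng(Z)\bigr).
\end{equation}

Let $\pi\in\Fq[Z]$ be obtained from $v$ by substituting $Z$ for $\theta$. It is irreducible over $K$, and $\sigma\pi=\pi^q$, $\ord\pi(d)=q^d/e$. Put
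\[
\rho=v^{-1}\prod_{i=0}^{\delta-1}(\theta-Z^{q^i}),\qquad\text{so that}\quad Y_\delta=v\rho X .
\]
The roots of $\pi$ form one Frobenius orbit in $\mathbb F_Q$. Therefore
\begin{equation}\label{eq:modpi}
Z^Q\equiv Z,\qquad\rho\equiv1\pmod\pi .
\end{equation}
Let $\mathcal O$ be the $\pi$-adic completion of $K[Z]$. Both $\theta-Z^e$ and $\theta-Z^Q$ are units in $\mathcal O$, and $\sigma$ extends by continuity to $\mathcal O[X]$.

\begin{lemma}\label{lem:bij}
For $n\ge1$, the map $\nabla$ is bijective on $X^n\mathcal O$.
\end{lemma}

\begin{proof}
On $X^n\pi\mathcal O$ the operator $\sigma$ is topologically nilpotent, so $\sigma-1$ is bijective there. On $X^n\mathcal O/X^n\pi\mathcal O$ the operator $\sigma^\delta$ is multiplication by $v^{-n}\ne1$, by \eqref{eq:modpi}. Thus $\sigma^\delta-1$, and with it $\sigma-1$, is bijective on the quotient.
\end{proof}

\subsection{Regularized limits}

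\begin{definition}
A sequence $(y_N)$ in $\Cv$ is \emph{negligible} if $\ord(y_N)/N\to+\infty$. It is \emph{regular with limit $c$} if $y_N-c-F(N)$ is negligible for some $F\in X\Cv[X,Z]$. We then write $\Lim y_N=c$.
\end{definition}

\begin{lemma}
The limit of a regular sequence is unique. Regular sequences form a $\Cv$-algebra on which $\Lim$ is a homomorphism.
\end{lemma}

\begin{proof}
Only uniqueness needs an argument. Suppose that $c+F(N)$ is negligible. By \eqref{eq:modpi}, the sequences $z_{\delta(m+1)}-z_{\delta m}$ and $\ell_{\delta(m+1)}/\ell_{\delta m}-v$ are negligible. Hence $z_{\delta m}$ and $v^mx_{\delta m}$ converge with negligible errors. It follows that a finite sum $c+\sum_{k\ge1}c_kv^{-km}$, with constants $c_k$, tends to $0$ as $m\to\infty$. This forces all $c_k$ to vanish, and then $c=0$.
\end{proof}

By Lemma \ref{lem:bij}, the recursion
\begin{equation}\label{eq:G}
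G_\emptyset=1,\qquad G_{(\fa,f)}=\sigma G_{(\fa,f)}+f\,\sigma G_\fa
\end{equation}
defines a unique $G_\fa\in X^{w(\fa)}\mathcal O$ for every word $\fa$. For $n\ge1$ we choose $G^{[n]}_\fa\in Y^{w(\fa)}K[Z]$ congruent to $G_\fa$ modulo $\pi^n$, with $G^{[n]}_\emptyset=1$.

\begin{proposition}\label{prop:L}
For every word $\ff$ the sequence $H_N(\ff)$ is regular. Its limit $L(\ff)$ lies in the closure $K'_v$ of $K'$, and for each fixed $n$,
\begin{equation}\label{eq:approx}
\ord\Bigl(L(\ff)-\sum_{\ff=(\fa,\fb)}G_\fa^{[n]}(N)H_N(\fb)\Bigr)\ge nq^N/e-O(N).
\end{equation}
\end{proposition}

\begin{proof}
Let $I_N\in K'$ be the sum in \eqref{eq:approx}. From $H_{N+1}(f,\fb)=H_N(f,\fb)+f(N)H_N(\fb)$ we get
\[
I_{N+1}-I_N=\sum_{\ff=(\fa,f,\fb)}\bigl(\sigma G^{[n]}_{(\fa,f)}+f\,\sigma G^{[n]}_\fa-G^{[n]}_{(\fa,f)}\bigr)(N)\,H_N(\fb).
\]
Each bracket lies in $\pi^nR$ by \eqref{eq:G}. So $I_N$ converges, with an error of valuation at least $nq^N/e-O(N)$. By induction on the depth, the terms of $I_N$ with $\fa\neq\emptyset$ are regular with limit $0$. The remaining term $H_N(\ff)$ is therefore regular with limit $\lim I_N$.
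\end{proof}

The sums $H_N$ obey the stuffle product \cite{Hof00}, so $L\colon\mathcal H\to\Cv$ is a homomorphism for this product. Moreover $L(f_1,\dots,f_r)^p=L(f_1^p,\dots,f_r^p)$.

Let $b\in B_+$ be homogeneous. We write $\ff b$ for the word $\ff$ with its last letter multiplied by $b$, and $(\sigma b)\fg$ for the word $\fg$ with its first letter multiplied by $\sigma b$. We define the \emph{telescoping relation}
\[
\varrho(\ff,b,\fg)=(\ff,\nabla b,\fg)-(\ff b,\fg)+(\ff,(\sigma b)\fg)\in\mathcal H .
\]
Here the second term is omitted if $\ff=\emptyset$, and the third if $\fg=\emptyset$. The relations which Todd's operators produce from the fundamental relation are of this shape (see \cite{Tod18} and \cite[Proposition 4.3]{IKND26}).

\begin{lemma}\label{lem:tel}
We have $L(\varrho(\ff,b,\fg))=0$.
\end{lemma}

\begin{proof}
In $H_N(\ff,\nabla b,\fg)$ we sum first over the index of $\nabla b$. For $i>j$ we have $\sum_{i>d>j}(\nabla b)(d)=b(i)-(\sigma b)(j)$. Also $\sum_{i>d\ge0}(\nabla b)(d)=b(i)$, since $Y(0)=0$. Thus $H_N(\varrho(\ff,b,\fg))$ equals $0$ if $\ff\ne\emptyset$ and $b(N)H_N(\fg)$ if $\ff=\emptyset$. Both sequences have regularized limit $0$.
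\end{proof}

\subsection{Interpolated values}

Let $D_i=\prod_{j<i}(\theta^{q^i}-\theta^{q^j})$. Carlitz's generating series (see \cite[\S3]{Tha09}) reads
\[
\sum_{s\ge1}S_d(s)y^{s-1}=x_d\Bigl(1-\sum_{i\ge0}\frac{(x_{d-i}\,y)^{q^i}}{D_i}\Bigr)^{-1}.
\]
With $T=\theta^{q^{d+1}}$ we have $x_{d-i}^{q^i}=x_d^{q^i}\prod_{j=0}^{i-1}(\theta^{q^i}-T^{q^j})$. Hence, as in \cite{AT90}, there are polynomials $h_s\in K[T]$ such that
\begin{equation}\label{eq:hs}
S_d(s)=x_d^s\,h_s(\theta^{q^{d+1}})\qquad(d\ge0).
\end{equation}
For $s\le q^2$, the polynomial $h_s$ is the coefficient of $y^{s-1}$ in $(1-y-uy^q)^{-1}$, where $u=(\theta^q-T)/D_1$. Using Lucas' theorem in the second case, we find
\[
h_s=1\quad(s\le q),\qquad
h_{q^2-1}=\sum_{j=0}^{q-1}\binom{q^2-2-j(q-1)}{j}u^j=1-u=\frac{\theta-T}{\ell_1}.
\]
By \eqref{eq:hs} we have $S_d^\flat(s)=a_s(d)$ for the letter
\begin{equation}\label{eq:as}
a_s=X^s\bigl(h_s(Z^Q)-\rho^sh_s(Z)\bigr).
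\end{equation}
It is divisible by $\pi$ by \eqref{eq:modpi}. So the series \eqref{eq:interp} converges with negligible remainder, and
\[
\zeta_v^\flat(s_1,\dots,s_r)=L(a_{s_1},\dots,a_{s_r}).
\]
The degenerate values are obtained by allowing products of the $a_s$ as letters.

\subsection{Chang--Mishiba values}\label{sec:CM}

We recall the definition from \cite{CM19,CM21}; see also \cite[\S2.2]{CCM22}. For $\mathbf u=(u_1,\dots,u_r)\in A^r$ put
\[
\Li^\star_{\fs,<N}(\mathbf u)=\sum_{N>d_1\ge\dots\ge d_r\ge0}\ \prod_{k=1}^ru_k^{q^{d_k}}x_{d_k}^{s_k},
\qquad
S_{<N}(\fs)=\sum_{N>d_1>\dots>d_r\ge0}\ \prod_{k=1}^rS_{d_k}(s_k).
\]
One expands each $S_d(s_k)$ by means of the coefficients of the Anderson--Thakur polynomials, and passes to weak inequalities by inclusion--exclusion. This gives an identity
\begin{equation}\label{eq:expand}
S_{<N}(\fs)=\sum_ic_i\Li^\star_{\fs_i,<N}(\mathbf u_i),
\end{equation}
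in which $c_i\in K$, $\fs_i$ and $\mathbf u_i$ do not depend on $N$. Its $\infty$-adic limit is \cite[Theorem 5.2.5]{CM21}. By \cite[Definition 6.1.1]{CM21} one sets $\zeta_v(\fs)=\sum_ic_i\Li^\star_{\fs_i}(\mathbf u_i)_v$, where the $v$-adic polylogarithms are defined as follows.

Given $\fs$ and $\mathbf u$, put $n_m=s_m+\dots+s_r$, and $\varepsilon_{lm}=(-1)^{m-l}u_l\cdots u_{m-1}$ for $l\le m$. Coordinates are grouped into blocks of sizes $n_1,\dots,n_r$. Let $\mathbf G$ be the $t$-module with $[t]=\theta+\mathsf N+\mathsf E\tau$. Here $\tau$ is the $q$-th power map, and $\mathsf N$ is block diagonal with upper triangular nilpotent Jordan blocks. The matrix $\mathsf E$ has the entry $\varepsilon_{lm}$ in the lower left corner of block $(l,m)$ for $l\le m$, and zeros elsewhere. Let $\mathbf p$ be the vector with $\varepsilon_{mr}u_r$ in the last place of block $m$ and zeros elsewhere, and let $\lambda$ be the last coordinate of the first block. There is a nonzero $a\in\Fq[t]$ with $[a]\mathbf p\equiv0\pmod v$, and
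\[
\Li^\star_{(s_r,\dots,s_1)}(u_r,\dots,u_1)_v=(-1)^{r-1}a(\theta)^{-1}\lambda\bigl(\log_{\mathbf G}([a]\mathbf p)\bigr).
\]

\begin{proposition}\label{prop:CM}
We have $\zeta_v(\fs)=\Lim S_{<N}(\fs)$. Equivalently, $\zeta_v(\fs)$ is the value of $L$ at the word with letters $X^{s_i}h_{s_i}(Z^Q)$.
\end{proposition}

\begin{proof}
By \eqref{eq:expand} it suffices to prove the corresponding statement for $\Li^\star$. Write $\lambda\circ\log_{\mathbf G}=\sum_i\mu_i\tau^i$, and let the exponent $(i)$ denote entrywise $q^i$-th powers. As $\lambda\mathsf N=0$, the functional equation of the logarithm gives
\begin{equation}\label{eq:mu}
\mu_0=\lambda,\qquad\mu_{i+1}(\theta-\theta^{q^{i+1}}-\mathsf N)=\mu_i\mathsf E^{(i)}.
\end{equation}
We solve this recursion as in \cite{CM19}. Let $\mu_{i,m}$ be the last entry of block $m$ of $\mu_i$. Block $m$ of $\mu_i\mathsf E^{(i)}$ is $(\omega_{i,m},0,\dots,0)$, where $\omega_{i,1}=\mu_{i,1}$ and $\omega_{i,m}=\mu_{i,m}-u_{m-1}^{q^i}\omega_{i,m-1}$. By \eqref{eq:mu}, the $j$-th entry of block $m$ of $\mu_{i+1}$ is $(x_{i+1}/x_i)^j\omega_{i,m}$. Induction on $i$ and $m$ now yields
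\begin{equation}\label{eq:omega}
\omega_{i,m}=(-1)^{m-1}x_i^{n_m}\sum_{i\ge d_{m-1}\ge\dots\ge d_1\ge0}\ \prod_{k<m}u_k^{q^{d_k}}x_{d_k}^{s_k}.
\end{equation}
In particular the entries of $\mu_i$ have valuation at least $-O(i)$.

For a vector $\mathbf x$ with entries in $A$, put $\Lambda_N(\mathbf x)=\sum_{i\le N}\mu_i\mathbf x^{(i)}$. By \eqref{eq:mu},
\[
\Lambda_N([t]\mathbf x)-\theta\Lambda_N(\mathbf x)=\mu_N\mathsf E^{(N)}\mathbf x^{(N+1)}.
\]
For $u\in A$ we have $u^{q^d}=u(z_d^e)$. So \eqref{eq:omega} shows that the right side is a sum of terms $f(N)H_N(\ff)$ with $f$ a letter, and has regularized limit $0$. By linearity and induction on $\deg a$, the same is true of $\Lambda_N([a]\mathbf p)-a(\theta)\Lambda_N(\mathbf p)$.

The sequence $\Lambda_N([a]\mathbf p)$ converges to $\lambda(\log_{\mathbf G}([a]\mathbf p))$ with negligible error. On the other hand $\mu_i\mathbf p^{(i)}=u_r^{q^i}\omega_{i,r}$, so
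\[
\Lambda_N(\mathbf p)=(-1)^{r-1}\Li^\star_{(s_r,\dots,s_1),<N}(u_r,\dots,u_1)+u_r^{q^N}\omega_{N,r}.
\]
The last term has regularized limit $0$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We prove Theorem \ref{thm:A} for truncated sums and then pass to regularized limits. Sequences indexed by $d\ge0$ are extended by zero to $d<0$.

\subsection{Two known results}

For a nonempty tuple $\fs$ put
\[
S_d(\fs)=S_d(s_1)S_{<d}(s_2,\dots,s_r),\qquad\Si_d(\fs)=x_d^{s_1}H_d(X^{s_2},\dots,X^{s_r}).
\]
The following is \cite[Propositions 3.2 and 3.3]{IKND26}, whose proofs apply to every $d\ge0$.

\begin{theorem}[Im--Kim--Ngo Dac]\label{thm:IKND}
For $n\ge1$, the sequences $(S_d(\fs))_d$ with $\fs$ of weight $n$ and the sequences $(\Si_d(\fs))_d$ with $\fs$ of weight $n$ span the same $\Fq$-vector space $\cL_n$.
\end{theorem}

By the stuffle product for $\Si$, if $f\in\cL_n$ and $g\in\cL_m$, then the sequences
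\begin{equation}\label{eq:ops}
f(d)g(d)\qquad\text{and}\qquad f(d)\sum_{j<d}g(j)
\end{equation}
belong to $\cL_{n+m}$. We also need Thakur's fundamental relation \cite[Theorem 5]{Tha09} in the form
\begin{equation}\label{eq:fund}
x_{d-1}^q=\ell_1\,x_d\,S_{<d}(q-1)=\ell_1\Si_d(1,q-1).
\end{equation}

\subsection{Absorbing a shift}

For a sequence $f$ put $(\Phi f)(d)=f(d-1)^q$.

\begin{lemma}\label{lem:shift}
For $k,n\ge1$ we have $\Phi^k\cL_n\subset\ell_1^{kq^{k-1}n}\cL_{q^kn}$.
\end{lemma}

\begin{proof}
The map $\Phi$ is $\Fq$-linear and commutes with both operations \eqref{eq:ops}. Every $\Si_d(\fs)$ of weight $n$ is built from $n$ copies of $(x_d)_d$ by these operations. By \eqref{eq:fund}, $\Phi$ sends $(x_d)_d$ into $\ell_1\cL_q$. This proves the case $k=1$. The general case follows by induction, since $\Phi(cf)=c^q\Phi f$ for $c\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
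By Lemma \ref{lem:shift} with $k=\delta$, there is $g_s\in\cL_{Qs}$, depending on $v$ only through $\delta$, such that
\[
S_d^\flat(s)^Q=S_d^\flat(Qs)=S_d(Qs)-v^{-Qs}S_{d-\delta}(s)^Q=S_d(Qs)+\kappa^sg_s(d).
\]
We insert this into the $Q$-th power of \eqref{eq:interp}, or of a degenerate variant, truncated at $d_1<N$. Expanding gives one term for each set $I$ of positions at which $\kappa^{s_i}g_{s_i}$ is chosen. By \eqref{eq:ops} this term is $\kappa^{\sum_{i\in I}s_i}\sum_{d<N}f_I(d)$ with $f_I\in\cL_{Qw}$. By Theorem \ref{thm:IKND}, $\sum_{d<N}f_I(d)$ is a fixed $\Fq$-linear combination of sums $S_{<N}$ of weight $Qw$. We conclude by applying $\Lim$ and Proposition \ref{prop:CM}.
\end{proof}

\section{A linear independence theorem}\label{sec:indep}

The aim of this section is to show that the telescoping relations span the kernel of $L$, even after extending scalars to $\oK$.

\subsection{Statement of the result}

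\begin{theorem}\label{thm:indep}
Let $\cE$ be a set of letters whose classes in $R_+/\nabla B_+$ are linearly independent over $K$. Then the values $L(\ff)$, where $\ff$ runs through the words in $\cE$, are linearly independent over $\oK$.
\end{theorem}

It is complemented by a reduction procedure.

\begin{lemma}\label{lem:reduce}
Let $E\subset M\subset R_+$ and $B'\subset B_+$ be graded subspaces with
\[
M\subset E+\nabla B',\qquad(B'+\sigma B')M\subset M .
\]
Modulo telescoping relations, every word in $M$ is a linear combination of words in $E$ of the same weight and of no greater depth.
\end{lemma}

\begin{proof}
Write each letter as $f_0+\nabla b$ with $f_0\in E$ and $b\in B'$, and replace the letters by their components $f_0$ one at a time. The word containing $\nabla b$ which arises at each step is congruent to a combination of words in $M$ of smaller depth. We conclude by induction on the depth.
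\end{proof}

\subsection{Independence of functions}

We write $G_\fa=X^{w(\fa)}g_\fa$ with $g_\fa\in\mathcal O$.

\begin{proposition}\label{prop:func}
The elements $g_\fa$, where $\fa$ runs through the words in $\cE$, are linearly independent over $K(Z)$.
\end{proposition}

\begin{proof}
We adapt to difference equations an argument familiar for iterated integrals (see \cite{DDMS11}). Put $J=\theta-Z^Q$ and $\hat g_\fa=J^{-w(\fa)}\sigma g_\fa$. Write $f=X^{w(f)}\varphi_f$ for $f\in\cE$. Then \eqref{eq:G} becomes
\begin{equation}\label{eq:ghat}
g_{(\fa,f)}=\hat g_{(\fa,f)}+\varphi_f\,\hat g_\fa,\qquad g_\emptyset=\hat g_\emptyset=1.
\end{equation}
This change of family is unitriangular with respect to the depth.

Suppose that $\sum c_\fa g_\fa=0$ is a nontrivial relation. Choose it so that its maximal depth $r$ is least, and then so that it involves as few words of depth $r$ as possible. Clearly $r\ge1$. We normalize $c_\fh=1$ for a word $\fh$ of depth $r$, and put $w=w(\fh)$.

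We obtain two relations among the $\hat g_\fa$: one by substituting \eqref{eq:ghat}, the other by applying $\sigma$ and dividing by $J^w$. Their difference involves fewer words of depth $r$, and this remains so when it is rewritten in terms of the $g_\fa$. It is therefore trivial, which means that
\begin{equation}\label{eq:coef}
J^{w(\fa)-w}\sigma c_\fa-c_\fa=\sum_{f\in\cE}c_{(\fa,f)}\varphi_f\qquad\text{for all }\fa .
\end{equation}

Let $\fa$ have depth $r$ and $c_\fa\ne0$. Then $c_\fa(Z^q)=J^kc_\fa(Z)$ with $k=w-w(\fa)$. For $i\in\mathbb Z$ let $m_i$ be the order of $c_\fa$ at $\theta^{q^i/Q}$. We get $qm_{i+1}=m_i$ for $i\ne0$ and $qm_1=m_0+kQ$. Since $m_i=0$ for large $|i|$, all $m_i$ vanish and $k=0$. Then $c_\fa(Z^q)=c_\fa(Z)$, so $c_\fa\in K$.

Now write $\fh=(\fa,f_0)$, $n=w(f_0)$ and $c_\fa=(\theta-Z^e)^ng$ with $g\in K(Z)$. By \eqref{eq:coef},
\[
g(Z^q)-(\theta-Z^e)^ng(Z)=\sum_fc_{(\fa,f)}\varphi_f .
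\]
By the previous paragraph, only letters $f$ of weight $n$ occur on the right, their coefficients lie in $K$, and that of $f_0$ is $1$. Suppose that $g$ has finite poles, and let $\alpha^q$ be one of maximal order $k$. Then $g(Z^q)$ has a pole of order $qk$ at $\alpha$, which nothing else in the equation can cancel. So $g\in K[Z]$, and $\sum_fc_{(\fa,f)}f=\nabla(Y^ng)$ by \eqref{eq:nabla}. This contradicts the hypothesis on $\cE$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:indep}: independence over $K'$}

Suppose that $\sum c_\ff L(\ff)=0$ is a nontrivial relation over $K'$ among words in $\cE$ of weight at most $w$. Let $\mathcal W$ be the finite set of prefixes of these words, including $\emptyset$. For $\fa\in\mathcal W$ put
\[
y_\fa(N)=c_0\,\ell_N^{w}\,x_N^{w(\fa)}\sum_\fb c_{(\fa,\fb)}H_N(\fb).
\]
We fix $c_0\in A'\setminus\{0\}$ so that all $y_\fa(N)$ lie in $A'$. There is an integer $C$ with $\deg_\theta y_\fa(N)\le Cq^N$ for all $N$. The vector $y(N)=(y_\fa(N))_\fa$ is nonzero, as we see from a word of maximal depth in the relation. Write $G_\fa^{[n]}=X^{w(\fa)}g_\fa^{[n]}$ with $g_\fa^{[n]}\in K[Z]$. For each fixed $n$, the estimate \eqref{eq:approx} gives
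\begin{equation}\label{eq:small}
\ord\sum_{\fa\in\mathcal W}y_\fa(N)\,g_\fa^{[n]}(z_N)\ge nq^N/e-O(N).
\end{equation}

Consider the module of Hermite--Pad\'e approximants
\[
\mathcal M_n=\Bigl\{(P_\fa)\in K[Z]^{\mathcal W}:\ \sum_\fa P_\fa g_\fa\in\pi^n\mathcal O\Bigr\}.
\]
Its elements of degree at most $eC$ form a finite-dimensional space. These spaces decrease with $n$, and their intersection is zero by Proposition \ref{prop:func}. We fix $n$ such that every nonzero element of $\mathcal M_n$ has degree at least $eC+1$.

As $g_\emptyset=1$, we have $K[Z]^{\mathcal W}/\mathcal M_n\simeq K[Z]/(\pi^n)$. So the determinant of any basis $P_1,\dots,P_m$ of $\mathcal M_n$ lies in $K^\times\pi^n$. We choose a basis with $\sum\deg P_i$ minimal and scale it to have entries in $A[Z]$. Minimality forces the leading coefficient vectors to be linearly independent, whence $\sum\deg P_i=\delta n$.

The rows $P_i(z_N)$ are linearly independent, since $\pi(z_N)\neq0$. Replacing a suitable row $P_j(z_N)$ by $y(N)$ therefore produces a nonzero determinant $\Delta_N\in A'$. On the one hand,
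\[
\deg_\theta\Delta_N\le(\delta n-\deg P_j)\,q^N/e+Cq^N+O(1)\le(\delta n-1)\,q^N/e+O(1).
\]
On the other hand, add to the column $\emptyset$ each other column $\fa$ multiplied by $g_\fa^{[n]}(z_N)$. By \eqref{eq:small} and the definition of $\mathcal M_n$, the entries of the new column have valuation at least $nq^N/e-O(N)$. The other entries are integral, so
\[
\delta\ord\Delta_N\ge\delta nq^N/e-O(N).
\]
Every nonzero $\Delta\in A'$ satisfies $\delta\ord\Delta\le\deg_\theta\Delta$. For large $N$ this is a contradiction.

\subsection{Proof of Theorem \ref{thm:indep}: independence over $\oK$}

We may enlarge $\cE$ to a basis of $R_+/\nabla B_+$. Let $\cP\subset K'_v$ be the $K'$-span of all values of $L$. By Lemma \ref{lem:reduce} with $M=R_+$ and the previous step, the words in $\cE$ give a basis of $\cP$, and the kernel of $L\colon\mathcal H\otimes_KK'\to\cP$ is spanned by the telescoping relations. We must show that $\cP\otimes_{K'}\oK\to\Cv$ is injective.

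With the stuffle product and deconcatenation, $\mathcal H$ is a connected graded Hopf algebra \cite{Hof00}. The coproduct of $\varrho(\ff,b,\fg)$ is
\[
\sum_{\ff=(\ff',\ff'')}\ff'\otimes\varrho(\ff'',b,\fg)+\sum_{\fg=(\fg',\fg'')}\varrho(\ff,b,\fg')\otimes\fg'' .
\]
So the kernel of $L$ is a homogeneous ideal and coideal, and $\cP$ is a connected graded Hopf algebra. The grading shows that $\cP\otimes_{K'}\oK$ has no nontrivial idempotents. Its spectrum is thus a connected affine group scheme, hence irreducible \cite[\S\S3.3, 6.6]{Wat79}. It is also reduced, because $K'_v$ is separable over $K'$.

Therefore $\cP\otimes_{K'}\oK$ is a domain, integral over $\cP$. Every nonzero ideal of it meets $\cP\setminus\{0\}$, so the kernel of the map to $\Cv$ is zero. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We isolate in $\zeta_v^\flat(1,1)$ a sum of depth one, and determine the power of Frobenius needed to bring it into $\cZ_v$.

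\subsection{A formula in depth two}

\begin{lemma}\label{lem:11}
We have
\[
\zeta_v^\flat(1,1)=(1-v^{-1})^2\zeta_v(1,1)+v^{-1}\bigl(L(XY_\delta)-\zeta_v(2)\bigr).
\]
\end{lemma}

\begin{proof}
Put $b=Y_1+\dots+Y_\delta\in B_+$ and $U=L(XY_\delta)-L(X^2)$. Then $\nabla b=X-Y_\delta$ and $a_1=(1-v^{-1})X+v^{-1}\nabla b$. By Lemma \ref{lem:tel},
\[
L(X,\nabla b)+L(\nabla b,X)=L(Xb)-L(X\sigma b)=U .
\]
The same lemma gives $L(Y_iY_j)=L(Y_{i-1}Y_{j-1})$ for $i,j\ge1$. Hence
\[
L(\nabla b,\nabla b)=L(bX)-L(bY_\delta)=\sum_{j=1}^\delta L(XY_j)-\sum_{j=1}^{\delta}L(XY_{\delta-j})=U .
\]
Expanding $L(a_1,a_1)$ and using Proposition \ref{prop:CM} gives the formula.
\end{proof}

For $\delta=1$ the $q$-th power of this formula is \eqref{eq:example}. Indeed, $(XY)^q(d)=\ell_1x_d^{q+1}S_{<d}(q-1)$ by \eqref{eq:fund}, and one has $x_d^{q+1}=S_d(q+1)+S_d(2,q-1)$ and $S_{<d}(q-1)^2=S_{<d}(2q-2)$ (see \cite[\S6]{IKND26}).

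\subsection{The obstruction}

Put $R'=K[X,Z^Q]$, $R'_+=XR'$ and $m=Q/p$. Note that $e\mid m$.

\begin{lemma}\label{lem:descent}
If $b\in B_+$ and $\nabla b\in K[X,Z^e]$, then $\sigma b\in R'$.
\end{lemma}

\begin{proof}
We may take $b=Y^ng$. Suppose that $g\in K[Z^{q^i}]$ with $q^i<e$. By \eqref{eq:nabla}, $(\theta-Z^e)^ng\in K[Z^{q^{i+1}}]$, and so $g\in K[Z^{q^{i+1}}]$. By induction $g\in K[Z^e]$, and $\sigma b=X^ng(Z^q)\in R'$.
\end{proof}

\begin{lemma}\label{lem:new}
The letter $f_0=(XY_\delta)^m$ does not belong to $R'_++\nabla B_+$.
\end{lemma}

\begin{proof}
Suppose that $f_0-\nabla b\in R'$ with $b\in Y^{2m}K[Z]$. As $f_0\in K[X,Z^e]$, Lemma \ref{lem:descent} gives $\sigma b\in R'$, and so $f_0+b\in R'$. Put $u=Z^e-\theta$, so that $R'=K[X,u^q]$. Then $X^{-2m}b\in u^{2m}K[u]$, and
\[
X^{-2m}f_0=-u^m\prod_{i=1}^{\delta-1}\bigl(\theta^m-\theta^{m/q^i}-u^{m/q^i}\bigr).
\]
If $\delta=1$, this polynomial contains $u^m=u^{q/p}$. If $\delta\ge2$, it contains $u^{m+q/p}$ with a nonzero coefficient. In both cases the exponent is less than $2m$ and is not divisible by $q$. This contradicts $f_0+b\in R'$.
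\end{proof}

\subsection{End of the proof}

Let $\cP'$ be the $\oK$-span of the values of $L$ at words in $R'_+$. It is an algebra, and it contains $\cZ_v$ by Proposition \ref{prop:CM}. Choose letters $\cE'\subset R'_+$ forming a basis of the image of $R'_+$ in $R_+/\nabla B_+$. Let $B'=\{b\in B_+:\nabla b\in R'\}$. By Lemma \ref{lem:descent}, both $\sigma B'$ and $B'$ lie in $R'$. Lemma \ref{lem:reduce} with $M=R'_+$ then shows that the words in $\cE'$ span $\cP'$. By Lemma \ref{lem:new} we can extend $\cE'\sqcup\{f_0\}$ to a set $\cE$ of letters forming a basis of $R_+/\nabla B_+$.

We claim that $L(f_0)$ is not in the fraction field of $\cP'$. Let $y=\sum c_\ff L(\ff)$ be a nonzero element of $\cP'$, written with words in $\cE'$. Let $\fh$ be a word of maximal depth $r$ with $c_\fh\ne0$. The stuffle expansion of $L(f_0)y$ consists of the insertions of $f_0$ into the words $\ff$, and of words of depth at most $r$. We rewrite the latter in terms of $\cE$ by Lemma \ref{lem:reduce}. The coefficient of $(f_0,\fh)$ is then $c_\fh\ne0$. By Theorem \ref{thm:indep}, $L(f_0)y\notin\cP'$, which proves the claim.

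Since $L(f_0)=L(XY_\delta)^m$, Lemma \ref{lem:11} shows that $\zeta_v^\flat(1,1)^{Q/p}\notin\oK(\cZ_v)$. By Theorem \ref{thm:A}, $\zeta_v^\flat(1,1)^Q\in\cZ_v$. Theorem \ref{thm:B} follows. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We first exhibit a large supply of letters whose nested sums lie in $\cZ_v^\flat$. We then show that, modulo $\nabla B_+$, this supply contains a $p$-power of every letter that we need.

\subsection{Convergent letters}

For a letter $f=X^n\varphi(Z)$ put
\[
\nu(f)=\deg\varphi-\frac{nQ}{q-1}.
\]
Then $\nu(fg)=\nu(f)+\nu(g)$, and for $b=Y^ng$ we have
\begin{equation}\label{eq:nu}
\nu(b)=\deg g-\frac{en}{q-1},\qquad\nu(\sigma b)=q\,\nu(b).
\end{equation}
We call $f$ \emph{convergent} if $\nu(f)<0$. For large $d$ we have $\deg_\theta f(d)=\nu(f)q^d/e+O(1)$. So $f$ is convergent exactly when $f(d)\to0$ at the infinite place. In particular the letters $X^sh_s(Z^Q)$ and $a_s$ are convergent.

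By \eqref{eq:fund}, $S_{<d}(q-1)=x_d^{q-1}(\theta^q-\theta^{q^{d+1}})/\ell_1$. Hence $\sum_{j<d}S_j^\flat(q-1)=\beta(d)$ for the letter
\[
\beta=\ell_1^{-1}X^{q-1}\bigl((\theta^q-Z^Q)-\rho^{q-1}(\theta^q-Z)\bigr).
\]
It is divisible by $\pi$. As $\deg\rho=(Q-1)/(q-1)$, its degree in $Z$ is $Q$, with leading coefficient $(v^{1-q}-1)/\ell_1$. Thus $\nu(\beta)=0$, while $\nu(a_1)=-1/(q-1)$.

\begin{definition}
Let $\fC$ be the ideal generated by the $a_s$ in the ring $K[\beta,a_1,a_2,\dots]$. All letters in $\fC$ are convergent.
\end{definition}

\begin{lemma}\label{lem:C}
If $\ff$ is a word in $\fC$ of weight $w$, then $L(\ff)\in\cZ^\flat_{v,w}$.
\end{lemma}

\begin{proof}
We may assume that the letters are monomials in $\beta$ and the $a_s$, each with at least one factor $a_s$. In $H_N(\ff)$ replace every factor $\beta(d)$ by $\sum_{j<d}a_{q-1}(j)$, and split the sum according to the relative order of all the indices. Each piece is a truncated interpolated value of weight $w$, possibly degenerate.
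\end{proof}

\subsection{A birational curve}

Put $n_0=q^2-1$.

\begin{proposition}\label{prop:conductor}
There exist a nonzero $\eta\in K[Z]$ and a constant $C$ with the following property. If a letter $f$ of weight $n$ is divisible by $\eta\,\pi^{q\lfloor n/n_0\rfloor}$ and satisfies $\nu(f)\le-C$, then $f\in\fC$.
\end{proposition}

\begin{proof}
Consider the four letters of weight $n_0$
\[
F_0=\beta^{q+1},\qquad F_1=\beta^qa_1^{q-1},\qquad F_2=a_1^{n_0},\qquad F_3=a_{n_0}.
\]
To study their zeros we set $X=1$. By \eqref{eq:as},
\[
a_1=1-\rho,\qquad\ell_1a_{n_0}=(\theta-Z^Q)-\rho^{q^2-1}(\theta-Z).
\]
A common zero $\alpha$ of $a_1$ and $a_{n_0}$ satisfies $\alpha^Q=\alpha$ and $\prod_{i<\delta}(\theta-\alpha^{q^i})=v$. So it is a root of $\pi$.

Let $\xi$ be a root of $\pi$ and write
\[
\rho=\frac{\theta-Z}{\theta-\xi}\,\rho_1,\qquad\rho_1=\prod_{i=1}^{\delta-1}\Bigl(1-\frac{(Z-\xi)^{q^i}}{\theta-\xi^{q^i}}\Bigr).
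\]
The derivatives of $a_1$ and $\beta$ at $\xi$ both equal $1/(\theta-\xi)$. So $F_0,F_1,F_2$ vanish at $\xi$ to orders $q+1$, $2q-1$, $q^2-1$, all greater than $q$. Further,
\[
\ell_1a_{n_0}\equiv(\theta-\xi)(1-\rho_1^{-1})-(Z-\xi)^Q\pmod{(Z-\xi)^{q^2}}.
\]
Hence $F_3$ vanishes to order exactly $q$; the leading term comes from the second summand if $\delta=1$ and from the first if $\delta\ge2$. The greatest common divisor of the $F_i$ is therefore $\pi^q$.

Put $\psi_i=F_i/\pi^q$ and $D=(q+1)Q-q\delta$. Then $\deg\psi_0=D$, $\deg\psi_1=D-1$, and $\psi_2,\psi_3$ have degree less than $D$. The morphism $(\psi_0:\psi_1:\psi_2:\psi_3)\colon\mathbb P^1\to\mathbb P^3$ sends $\infty$ to $(1:0:0:0)$. No other point has this image, because $\psi_2$ and $\psi_3$ have no common finite zero. Moreover $\psi_1/\psi_0$ has a simple zero at $\infty$. So the induced map to the normalization of the image has a fiber consisting of one unramified point. It has degree one, that is, the ratios $\psi_i/\psi_0$ generate $K(Z)$.

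Let $\Omega=\bigoplus_{k\ge0}\Omega_k$, where $\Omega_k$ is the space of polynomials of degree at most $kD$. Let $\Omega'$ be the subalgebra generated by $\psi_0,\dots,\psi_3\in\Omega_1$. Since the $\psi_i$ have no base point on $\mathbb P^1$, $\Omega$ is a finite $\Omega'$-module. By the previous paragraph the two rings have the same fraction field. The conductor is thus a nonzero homogeneous ideal, and there is a nonzero $\eta_0\in\Omega_{k_0}$ with $\eta_0\Omega\subset\Omega'$. Restoring $X$, we obtain
\begin{equation}\label{eq:cond}
X^{kn_0}\pi^{qk}\eta_0\,\varphi\in K[F_0,\dots,F_3]\qquad\text{whenever }\deg\varphi\le(k-k_0)D .
\end{equation}

We take $\eta=\eta_0(1-\rho)^{n_0}$ and $C=k_0D+q+1$. Given $f$ as in the statement, write $n=kn_0+i$ with $1\le i\le n_0$. Then $f=a_1^i\cdot X^{kn_0}\pi^{qk}\eta_0\varphi$ with $\varphi\in K[Z]$, and
\[
-C\ge\nu(f)=-\frac i{q-1}-kD+\deg\eta_0+\deg\varphi .
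\]
This gives $\deg\varphi\le(k-k_0)D$, so $f\in\fC$ by \eqref{eq:cond}.
\end{proof}

\subsection{Correction by a difference}

\begin{proposition}\label{prop:correct}
Let $f$ be a convergent letter. For all large $j$ there is a convergent letter $b\in B_+$ of weight $p^jw(f)$ such that $f^{p^j}-\nabla b\in\fC$.
\end{proposition}

\begin{proof}
Write $f=X^{w(f)}\varphi$, $n=p^jw(f)$ and $k=\lfloor n/n_0\rfloor$. We claim that for large $j$ there is $g\in K[Z]$ with $\deg g\le q\delta k+O(1)$ and
\begin{equation}\label{eq:cong}
g(Z^q)-(\theta-Z^e)^ng(Z)\equiv\varphi^{p^j}\pmod{\eta\,\pi^{qk}}.
\end{equation}
This is a linear system over $K$ in the coefficients of $g$, so it suffices to solve it over $\oK$. Write $\eta=\pi^{m_0}\eta_1$ with $\pi\nmid\eta_1$. Let $m_1=\deg\eta_1$, and let $\Xi$ be the set of roots of $\eta_1$.

By Lemma \ref{lem:bij} and \eqref{eq:nabla}, the congruence modulo $\pi^{qk+m_0}$ is satisfied by all $g$ in a certain residue class modulo $\pi^{qk+m_0}$.

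Next we choose constants $\gamma_\alpha$, for $\alpha\in\Xi\cup\Xi^q$, such that
\[
\gamma_{\alpha^q}-(\theta-\alpha^e)^n\gamma_\alpha=\varphi(\alpha)^{p^j}\qquad(\alpha\in\Xi).
\]
This is possible because the arrows $\alpha\mapsto\alpha^q$ form disjoint paths and cycles. Along a path we solve the equations successively. On a cycle all $\alpha$ are algebraic over $\Fq$, so the determinant $\pm\bigl(1-\prod_\alpha(\theta-\alpha^e)^n\bigr)$ is nonzero. If $p^j\ge m_1$, then $\varphi^{p^j}$ and $(\theta-Z^e)^n$ are constant modulo $(Z-\alpha)^{m_1}$. So the congruence modulo $\eta_1$ holds as soon as $g\equiv\gamma_\alpha\pmod{(Z-\alpha)^{m_1}}$ for all $\alpha\in\Xi\cup\Xi^q$.

The set $\Xi\cup\Xi^q$ contains no root of $\pi$. By the Chinese remainder theorem, all these conditions are met by some $g$ of degree less than $\delta(qk+m_0)+2m_1^2$. This proves the claim.

Put $b=Y^ng$. By \eqref{eq:nu},
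\[
\nu(b)\le-\frac{(q+1)e-q\delta}{q^2-1}\,n+O(1).
\]
Since $e=q^{\delta-1}\ge\delta$, this tends to $-\infty$ as $j\to\infty$. So do $\nu(\sigma b)=q\nu(b)$ and $\nu(f^{p^j})=p^j\nu(f)$. In view of \eqref{eq:cong}, Proposition \ref{prop:conductor} applies to $f^{p^j}-\nabla b$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We show by induction on the depth that, for every word $\ff=(f_1,\dots,f_r)$ of weight $w$ with convergent letters, $L(\ff)^{p^j}\in\cZ^\flat_{v,p^jw}$ for all large $j$. By Proposition \ref{prop:correct} we can write $f_i^{p^j}=c_i+\nabla b_i$ with $c_i\in\fC$ and $b_i$, $\sigma b_i$ convergent. We replace $f_i^{p^j}$ by $c_i$ one letter at a time and apply Lemma \ref{lem:tel}. This gives
\[
L(\ff)^{p^j}=L(c_1,\dots,c_r)+\sum\pm L(\fg),
\]
where the words $\fg$ have depth $r-1$, weight $p^jw$ and convergent letters. The first term lies in $\cZ^\flat_{v,p^jw}$ by Lemma \ref{lem:C}. Raising to a further power of $p$ completes the induction.

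By Proposition \ref{prop:CM} this applies to $\zeta_v(\fs)$. The equality of the perfect closures then follows from Theorem \ref{thm:A}.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

In this section $\delta=1$, and $q$ is odd or $q=2$. Thus $e=1$, $Y=X(v-\pi)$ and $\rho=1-\pi/v$. We denote by $o(f)$ the $\pi$-adic order of a letter $f$, and put
\[
\cE=\Bigl\{X^n\pi^k:\ \frac n{q-1}<k<\frac{nq}{q-1}\Bigr\},\qquad
\cE^\flat=\{X^n\pi^k:\ (n,k)\text{ admissible}\}\subset\cE .
\]
The series in Theorem \ref{thm:D} are the values of $L$ at the words in $\cE^\flat$.

\subsection{Independence and the upper bound}

By \eqref{eq:nabla},
\[
\nabla(Y^n\pi^k)=X^n\bigl(\pi^{qk}-(v-\pi)^n\pi^k\bigr).
\]
This letter has order exactly $k$. It is convergent for $k\le n/(q-1)$; in the case of equality the two leading terms cancel. For $k>n/(q-1)$ it has degree $qk>nq/(q-1)$. Hence the convergent letters of weight $n$ in $\nabla B_+$ are spanned by those with $0\le k\le n/(q-1)$, and the nonzero ones have order at most $n/(q-1)$. It follows that $\cE$ is linearly independent modulo $\nabla B_+$. By Theorem \ref{thm:indep}, the values of the words in $\cE$ are linearly independent.

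Let $f$ be a convergent letter of weight $n$. Subtracting multiples of the $\nabla(Y^n\pi^k)$ with $o(f)\le k\le n/(q-1)$, we arrive at an element of the span of $\cE$ of order at least $o(f)$. This allows two applications of Lemma \ref{lem:reduce}.

\begin{enumerate}[(a)]
\item Let $M$ be spanned by all convergent letters, $E$ by $\cE$, and $B'$ by the $Y^n\pi^k$ with $n\ge1$ and $0\le k\le n/(q-1)$. The hypotheses hold by \eqref{eq:nu}. Thus $\cZ_{v,w}$ lies in the span of the values of the words in $\cE$ of weight $w$.

\item Let $M$ be spanned by the convergent letters $f$ with $o(f)\ge1$, and with $o(f)\ge2$ if $p\mid w(f)$. Let $E$ be spanned by $\cE^\flat$, and $B'$ by the $Y^n\pi^k$ with $1\le k\le n/(q-1)$. The hypotheses hold because the letters in $(B'+\sigma B')M$ are convergent of order at least $2$. As $\pi\mid a_s$ and $a_{ps}=a_s^p$, all products of the $a_s$ lie in $M$. Thus $\cZ^\flat_{v,w}$ lies in the span of the values of the words in $\cE^\flat$ of weight $w$.
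\end{enumerate}

\subsection{The lower bound}

\begin{lemma}\label{lem:parts}
Let $q$ be odd, $k\ge2$ and $k\le n\le k(q-1)$. Then $n$ is a sum of $k$ integers in $[1,q-1]$ prime to $p$.
\end{lemma}

\begin{proof}
Let $k=2$. The integers $s$ with $s,n-s\in[1,q-1]$ form an interval. If it has at least three elements, one of them avoids the residues $0$ and $n$ modulo $p$. Otherwise $n\in\{2,3,2q-3,2q-2\}$, and both parts lie in $\{1,2,q-2,q-1\}$. For $k\ge3$ we remove a part $1$ if $n-1\le(k-1)(q-1)$ and a part $q-1$ otherwise, and use induction.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\cE^\flat\subset\fC$.
\end{lemma}

\begin{proof}
For $s\le q-1$ prime to $p$, the letter $a_s=X^s(1-\rho^s)$ has order $1$ and degree $s$ in $Z$. Let $k\le n\le k(q-1)$, with $k\ge2$ or $p\nmid n$. Then some product of $k$ such letters has weight $n$, order $k$ and degree $n$. This is clear if $k=1$ or $q=2$, and follows from Lemma \ref{lem:parts} otherwise. By descending induction on $k$ we get $X^n\pi^k\in\fC$ for all these pairs. They include the admissible pairs with $k\le n$, and the pairs $(q-1,k)$ with $1\le k\le q-1$.

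As $\beta$ is divisible by $\pi$ and has degree $q$, we deduce that $X^{q-1}\pi^q\in K\beta+\fC$. If $k=n+j$ with $1\le j<n/(q-1)$, then
\[
X^n\pi^k=(va_1)^{n-j(q-1)}\,(X^{q-1}\pi^q)^j\in\fC .\qedhere
\]
\end{proof}

\subsection{End of the proof}

By (b) and Lemmas \ref{lem:C} and \ref{lem:lower}, the values of the words in $\cE^\flat$ of weight $w$ span $\cZ^\flat_{v,w}$. We have seen that they are independent. The number of admissible pairs $(n,k)$ with given $n$ is $n-1$ if $q-1\mid n$ or if $n$ is a multiple of $p$ less than $q$, and it is $n$ otherwise. This gives the generating series and proves (1).

If $q=p$, then $\cE^\flat=\cE$, and $\cZ_{v,w}\subset\cZ^\flat_{v,w}$ by (a). Suppose now that $q\ne p$, so that $p<q-1$. For $s\le q$ we have $a_s=c_sX^s+v^{-s}\nabla(Y^s)$ with $c_s=1-v^{-s}$. Lemma \ref{lem:tel} yields
\[
c_1c_{p-1}\,\zeta_v(1,p-1)=\zeta_v^\flat(1,p-1)+\frac{c_{p-1}}{v\,c_p}\,\zeta_v^\flat(p)-v^{1-p}L(a_1Y^{p-1}).
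\]
The letter $a_1Y^{p-1}=v^{-1}X^p\pi(v-\pi)^{p-1}$ is a combination of elements of $\cE$ in which $X^p\pi\notin\cE^\flat$ has a nonzero coefficient. By the independence of the words in $\cE$, we conclude that $\zeta_v(1,p-1)\notin\cZ_v^\flat$. This proves (2). \qed

\end{document}
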